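# A short entropy proof of the random-order streaming lower bound for MAX-CUT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapralov, Khanna and Sudan proved that a one-pass streaming algorithm needs $\tilde\Omega(\sqrt n)$ space to approximate the value of MAX-CUT within a factor $2-\varepsilon$, even when the edges arrive in random order. We give a self-contained proof of about two pages, with the bound $\Omega(\varepsilon\sqrt n)-O(\log n)$. It uses no communication game, Fourier analysis, hypercontractivity or structure theory of random graphs. We follow the algorithm's memory one edge at a time in relative entropy, and bound each step using the chain rule and Cauchy–Schwarz.

## 1. Introduction

### The theorem

A deterministic *$c$-bit algorithm* reads edges $e_1,\dots,e_m$ on the vertex set $[n]$. It starts in a fixed state $S_0$, computes $S_t=f_t(S_{t-1},e_t)\in\{0,1\}^c$, and outputs a function of $S_m$. These functions are arbitrary and may depend on $n$ and $m$. A randomized algorithm is a distribution over deterministic ones.

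Let $\mathrm{OPT}$ be the maximum number of edges crossing a cut. A *$(2-\varepsilon)$-approximation* is a number in $[\mathrm{OPT}/(2-\varepsilon),\,\mathrm{OPT}]$.

> **Theorem 1.** Let $0<\varepsilon\le1$ and let $n$ be even. Suppose that a randomized $c$-bit algorithm, given the edges of any $n$-vertex multigraph in uniformly random order, outputs a $(2-\varepsilon)$-approximation with probability at least $2/3$ over the order and its own coins. Then
> $$c\ \ge\ \frac{\varepsilon\sqrt n}{90}-\ln(2n).$$

For odd $n$, leave one vertex isolated and apply the theorem to $n-1$.

### Previous results

Kapralov, Khanna and Sudan [KKS15, Theorem 1.1] proved the bound $\tilde\Omega(\sqrt n)$ for multigraphs, constant $\varepsilon$ and success probability $99/100$. Besides computing the gap in cut value, their proof has four parts:

1. The stream is built from phases, each a subcritical Erdős–Rényi graph, and the probability that a phase contains a cycle is bounded.
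2. The resulting order is shown to be close to a uniformly random one.
3. A hybrid argument turns the algorithm into a protocol for a two-party game, Boolean Hidden Partition.
4. A lower bound for this game is proved by Fourier analysis, following [GKKRW07]. It combines hypercontractive level-$k$ inequalities with a count of path systems in a random graph.

Saxena, Singer, Sudan and Velusamy [SSSV23] extended this approach to a broad class of constraint satisfaction problems, with the bound $\Omega_\varepsilon(\sqrt n)$. These are the two proofs I know of for random order, and the second gives the best known bound.

The $\Omega_\varepsilon(n)$ bound of Kapralov and Krachun [KK19] is for adversarial order and does not imply Theorem 1. A linear bound in random order is conjectured [Sin25, Conjecture 1] and is not claimed here.

### What is new

The contribution is the proof, which dispenses with all four parts above. It shows directly that one edge increases the relative entropy between the YES and NO memory states by $O((c+\log n)^2/n^2)$. Summing over $O(n/\varepsilon^2)$ edges gives the theorem.

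Several ingredients have antecedents.

- The recursion (4) for relative entropy is due to Jaeger and Tessaro [JT19]; see also Shahaf, Ordentlich and Segev [SOS20].
- Garg, Kothari and Raz [GKR20] study planted constraints one sample at a time, through the posterior of the planted assignment. They use total variation distance. Here that would cost about $c/n$ per edge, which is too much for $n$ edges. Relative entropy squares this cost.
- Lemma 2 is a form of the known level-2 inequality, usually derived from hypercontractivity [O'D14, Chapter 9]. The first step of our proof follows the entropy proof of the level-1 inequality by Impagliazzo, Moore and Russell [IMR14]. I have not seen the self-bounding step from level 1 to level 2 elsewhere.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 is optional. It extends the theorem to simple graphs and recovers the i.i.d. version, [KKS15, Theorem 1.2].

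### Textbook facts used

Logarithms are natural, $H$ is entropy, and $D(P\|Q)=\sum_\omega P(\omega)\ln\frac{P(\omega)}{Q(\omega)}$. We use the basic properties of $H$ and $D$, including the chain rules and data processing, and Pinsker's inequality $2\,\mathrm{TV}(P,Q)^2\le D(P\|Q)$; see [CT06].

We also use Hoeffding's inequality [Hoe63]: a sum of $m$ independent $\{0,1\}$ variables exceeds its mean by $\eta m$ or more with probability at most $\exp(-2\eta^2m)$.

Finally, if $U$ is uniform on $M$ points, then for every real $\theta$,
$$D(P\|U)\ \le\ M\sum_\omega\Big(P(\omega)-\frac1M\Big)^2\ \le\ M\sum_\omega\big(P(\omega)-\theta\big)^2. \tag{1}$$
The first inequality follows from $\ln z\le z-1$. The second holds because the mean minimizes the sum of squared deviations.

## 2. High entropy forces small correlations

> **Lemma 2.** Let $X$ be a random vector in $\{-1,1\}^n$ with $H(X)\ge n\ln2-d$. Put $a_{uv}=\mathbb E[X_uX_v]$ and $r=\big(\sum_{u\ne v}a_{uv}^2\big)^{1/2}$, where the sum is over ordered pairs. Then $r\le4d+1$.

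*Proof.* Let $B_v=\mathbb E[X_v\mid X_1,\dots,X_{v-1}]$. By Pinsker's inequality, a random sign with mean $b$ has entropy at most $\ln2-b^2/2$. The chain rule for $H(X)$ therefore gives
$$\sum_v\mathbb E[B_v^2]\le2d. \tag{2}$$

Define
$$L_v=\sum_{u<v}a_{uv}X_u,\qquad w_v=\sum_{u<v}a_{uv}^2,$$
so that $\sum_vw_v=r^2/2$. Since $L_v$ is a function of $X_1,\dots,X_{v-1}$,
$$w_v=\mathbb E[X_vL_v]=\mathbb E[B_vL_v].$$

The second moment of $L_v$ is controlled by $r$ itself. Expanding the square and applying Cauchy–Schwarz to the off-diagonal terms,
$$\mathbb E[L_v^2]=w_v+\sum_{\substack{i,j<v\\ i\ne j}}(a_{iv}a_{jv})\,a_{ij}\ \le\ w_v+w_v\,r. \tag{3}$$

By Cauchy–Schwarz again, followed by (2) and (3),
$$\Big(\frac{r^2}2\Big)^2=\Big(\sum_v\mathbb E[B_vL_v]\Big)^2\le\Big(\sum_v\mathbb E[B_v^2]\Big)\Big(\sum_v\mathbb E[L_v^2]\Big)\le2d\,(1+r)\,\frac{r^2}2 .$$
Hence $r^2\le4d(1+r)$, and so $r-1\le r^2/(1+r)\le4d$. ∎

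## 3. Two streams that look alike

Let $n$ be even, and let $U$ be the uniform distribution on the $\binom n2$ pairs of vertices. Consider two random streams of $m$ edges.

- **NO:** the edges are independent samples from $U$.
- **YES:** choose $X\in\{-1,1\}^n$ uniformly subject to $\sum_vX_v=0$. Given $X$, the edges are independent and uniform among the $n^2/4$ pairs $\{u,v\}$ with $X_u\ne X_v$.

The *advantage* of an algorithm between two random streams is the absolute difference of its acceptance probabilities on them. From now on, write
$$k=c+\ln(2n).$$

> **Proposition 3.** Every $c$-bit algorithm has advantage at most $3k\sqrt m/n$ between YES and NO.

*Proof.* By averaging over its coins, we may assume that the algorithm is deterministic. Let $P_t$ and $Q_t$ be the laws of $S_t$ under YES and NO respectively.

Fix $t\ge1$. For each state $s$ with $p_s:=P_{t-1}(s)>0$, let $\pi_s$ be the law of $e_t$ under YES, conditioned on $S_{t-1}=s$. Sums over $s$ range over these states.

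**Step 1: one edge at a time.** The state $S_t$ is a function of $(S_{t-1},e_t)$. Under NO, the edge $e_t$ has law $U$ and is independent of $S_{t-1}$. Data processing and the chain rule give
$$D(P_t\|Q_t)\ \le\ D(P_{t-1}\|Q_{t-1})+\sum_sp_s\,D(\pi_s\|U). \tag{4}$$

**Step 2: a likely state says little about the next edge.** Work under YES. There are $\binom n{n/2}\ge2^n/(n+1)$ choices of $X$, so for every $x$,
$$\Pr[X=x\mid S_{t-1}=s]\le\frac{\Pr[X=x]}{p_s}\le 2^{-n}\,\frac{n+1}{p_s}.$$
The law of $X$ given $S_{t-1}=s$ thus has entropy at least $n\ln2-\ln\frac{n+1}{p_s}$. Define $a_{uv}$ and $r$ as in Lemma 2 for this conditional law. The lemma gives
$$r\le4\ln\frac{n+1}{p_s}+1\le4\ln\frac{2n}{p_s}.$$

Given $X$, the edge $e_t$ is independent of $S_{t-1}$ and equals $\{u,v\}$ with probability $\frac2{n^2}(1-X_uX_v)$. Therefore
$$\pi_s(\{u,v\})=\frac2{n^2}\,(1-a_{uv}).$$
Applying (1) with $\theta=2/n^2$,
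$$D(\pi_s\|U)\ \le\ \binom n2\frac4{n^4}\sum_{u<v}a_{uv}^2\ \le\ \frac{r^2}{n^2}\ \le\ \frac{16}{n^2}\ln^2\frac{2n}{p_s}.$$

**Step 3: sum.** The function $\ln^2$ is concave on $[3,\infty)$, and $2n/p_s\ge4$. There are at most $2^c$ states, so Jensen's inequality gives
$$\sum_sp_s\ln^2\frac{2n}{p_s}\ \le\ \ln^2(2n\cdot2^c)\ \le\ k^2 .$$
Thus each application of (4) adds at most $16k^2/n^2$. Since $P_0=Q_0$, we get $D(P_m\|Q_m)\le16mk^2/n^2$. By Pinsker's inequality, the advantage is at most $\mathrm{TV}(P_m,Q_m)\le\sqrt{8m}\,k/n\le 3k\sqrt m/n$. ∎

## 4. Proof of Theorem 1

We may assume $n\ge8/\varepsilon$, since otherwise the claimed bound is negative. Set
$$m=\lceil32n/\varepsilon^2\rceil\le36n/\varepsilon^2,\qquad \tau=\Big(\frac12+\frac\varepsilon4\Big)m.$$
Run the algorithm and accept if its output is at least $\tau$.

Both stream distributions are invariant under permuting the $m$ positions. So, conditioned on the multigraph, the order of the edges is exactly uniform, and the algorithm's guarantee applies to both.

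**Under YES**, every edge crosses the cut $X$, so $\mathrm{OPT}=m$. Since $m/(2-\varepsilon)\ge\tau$, we accept with probability at least $2/3$.

**Under NO**, each edge independently crosses a fixed cut with probability at most
$$\frac{n^2/4}{\binom n2}\le\frac12+\frac1n\le\frac12+\frac\varepsilon8 .$$
Hoeffding's inequality and a union bound over cuts give
$$\Pr[\mathrm{OPT}\ge\tau]\le2^n\exp(-\varepsilon^2m/32)\le2^n\exp(-n)<\frac1{10}, \tag{5}$$
as $n\ge8$. So we accept with probability at most $\frac13+\frac1{10}$.

The advantage therefore exceeds $1/5$. By Proposition 3,
$$\frac15\le\frac{3k\sqrt m}n\le\frac{18k}{\varepsilon\sqrt n},$$
that is, $c+\ln(2n)\ge\varepsilon\sqrt n/90$. ∎

## 5. Complements: simple graphs and i.i.d. samples

One further use of (4) gives two variants.

> **Theorem 4.** Let $0<\varepsilon\le1$, and let $n\ge288/\varepsilon^2$ be even.
>
> (a) If the guarantee in Theorem 1 is assumed only for simple graphs, then $c\ge\varepsilon\sqrt n/270-\ln(2n)$.
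>
> (b) Let $\ell$ be a positive integer. Suppose that a $c$-bit algorithm, given $\ell n$ independent uniform samples from the edges of any simple $n$-vertex graph $G$ with $n^2/4$ edges, outputs a $(2-\varepsilon)$-approximation to $\mathrm{OPT}(G)$ with probability at least $2/3$. Then $c\ge\sqrt{n/\ell}\,/30-\ln(2n)$.

The tool is a version of the streaming switching lemma [JT19, Din20, SOS20], proved along the lines of [SOS20].

> **Lemma 5.** Let $F$ be a set of $M\ge n^2/4$ vertex pairs, and let $e_1,\dots,e_m$ be a random stream in $F$. Suppose that for each $t$ there is a random set $R_t\subseteq F$ such that:
>
> - $R_t$ is uniform among the subsets of some fixed size, which is at least $M/2$;
> - given $R_t$ and $e_1,\dots,e_{t-1}$, the edge $e_t$ is uniform in $R_t$.
>
> Then every $c$-bit algorithm has advantage at most $3k\sqrt m/n$ between this stream and $m$ independent uniform samples from $F$.

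*Proof.* Fix the coins. Inequality (4) holds with the given stream in place of YES and with $U$ uniform on $F$.

Fix $t$ and a state $s$. Write $|R_t|=\rho M$ and $q_e=\Pr[e\in R_t\mid S_{t-1}=s]$. The numbers $q_e$, $e\in F$, have average $\rho\ge1/2$, and $\pi_s(e)=q_e/(\rho M)$. Let $h$ be the binary entropy function. Then
$$D(\pi_s\|U)\le\frac4M\sum_e(q_e-\rho)^2\le\frac2M\Big(Mh(\rho)-\sum_eh(q_e)\Big)\le\frac2M\Big(Mh(\rho)-H(R_t\mid S_{t-1}=s)\Big).$$
The three steps use (1), concavity of $h(q)+2q^2$, and subadditivity of entropy. Also,
$$H(R_t\mid S_{t-1})\ge\ln\binom M{\rho M}-c\ge Mh(\rho)-\ln(M+1)-c .$$
Averaging over $s$, each application of (4) adds at most $2(c+\ln(M+1))/M\le16k/n^2\le16k^2/n^2$. Pinsker's inequality finishes the proof as before. ∎

*Proof of Theorem 4.* (a) Take $m$ as in Section 4, so that $m\le n^2/8$. Modify YES and NO by sampling the edges without replacement. Both streams are now simple graphs in uniformly random order. Hoeffding's inequality also holds for sampling without replacement [Hoe63, Section 6]. So (5) still holds, and the advantage between the modified streams exceeds $1/5$.

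Compare each modified stream with its original using Lemma 5, with $R_t=F\setminus\{e_1,\dots,e_{t-1}\}$. For NO, let $F$ be all pairs. For YES, condition on $X$, let $F$ be the pairs cut by $X$, and average over $X$. Together with Proposition 3, the triangle inequality gives
$$\frac15\le\frac{9k\sqrt m}n\le\frac{54k}{\varepsilon\sqrt n}.$$

(b) Take $m=\ell n$. The YES stream consists of independent samples from a graph with $n^2/4$ edges and $\mathrm{OPT}=n^2/4$.

Let $G$ instead be a uniformly random simple graph with $n^2/4\ge32n/\varepsilon^2$ edges. By the calculation in (5), without replacement, $\mathrm{OPT}(G)<(\frac12+\frac\varepsilon4)\frac{n^2}4$ with probability at least $9/10$. Thresholding the output therefore gives advantage above $1/5$ between YES and samples from $G$.

Lemma 5, with $F$ all pairs and $R_t=E(G)$, compares samples from $G$ with NO. Proposition 3 compares NO with YES. Hence
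$$\frac15\le\frac{6k\sqrt m}n=6k\sqrt{\ell/n}.\qquad ∎$$
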